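\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ch}{\operatorname{char}}

\title[Three-dimensional quasi-monomial group actions]
{Rationality problem of three-dimensional quasi-monomial group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let a finite group $G\leq GL_3(\bZ)$ act on $K(x,y,z)$ by quasi-monomial
$k$-automorphisms with arbitrary coefficients, and let $H$ be the kernel of
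its action on $K$. We prove that if $H$ is not a $2$-group and
$\ch k\neq 2,3$, then the fixed field is rational as soon as it is
unirational. In every characteristic other than $2$, we also settle the
monomial $A_4$-action left open by Hoshi, Kitayama and Yamasaki, and the six
purely quasi-monomial cases left open by Hoshi and Kitayama. This completes
the classification of three-dimensional monomial actions and of
three-dimensional purely quasi-monomial actions in those characteristics.
The main step is to identify two quotients of tori by $A_4$, equivariantly,
with quadric threefolds.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{seInt}

A finitely generated extension of a field $k$ is {\it $k$-rational} if it is
purely transcendental, and {\it $k$-unirational} if it is contained in a
$k$-rational field. Stable and retract rationality lie between these two
properties. We study them for the following fixed fields. They include the
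function fields of algebraic tori and the fields that arise in Noether's
problem for monomial representations.

\begin{definition}[{\cite[Definition 1.1]{HKK}}]
Let $K/k$ be a finite extension. A finite group $G$ of $k$-automorphisms of
$K(x_1,\ldots,x_n)$ acts {\it quasi-monomially} if it preserves $K$, if
$K^G=k$, and if
\[
g(x_j)=c_j(g)\prod_{i=1}^n x_i^{a_{ij}},\qquad
c_j(g)\in K^\times,\quad \varphi(g):=[a_{ij}]\in GL_n(\bZ)
\]
for all $g\in G$. The action is {\it monomial} if $K=k$, and
{\it purely quasi-monomial} if all the $c_j(g)$ equal $1$.
\end{definition}

Throughout, $H$ denotes the subgroup of $G$ that fixes $K$ pointwise. One can
always arrange that $\varphi$ is injective (see Section \ref{ssRed}), and we
then write $G\leq GL_n(\bZ)$.

For $n=2$, monomial actions have rational fixed fields by Hajja \cite{Ha}, and
purely quasi-monomial actions were classified by Hoshi, Kang and Kitayama
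\cite{HKK}. Hoshi and Kitayama \cite{HK2} treated all actions with
coefficients $c_j(g)\in k$ when $\ch k\neq2,3$. They found that such a fixed
field is rational whenever it is unirational.

This paper concerns $n=3$. The $73$ conjugacy classes of finite subgroups of
$GL_3(\bZ)$ fall into seven crystal systems. As in \cite{BBNWZ,HKY}, they are
written $G_{i,j,l}$, where $i$ is the number of the system. Purely monomial
actions always have rational fixed fields, by Hajja and Kang \cite{HaK} and
Hoshi and Rikuna \cite{HR}. Two larger classes have been studied, and each
classification has remained incomplete. Put
\[
\mathcal N=\{G_{1,2,1},G_{2,3,1},G_{3,1,1},G_{3,3,1},
G_{4,2,1},G_{4,2,2},G_{4,3,1},G_{4,4,1}\}.
\]
These eight groups are $2$-groups.

\begin{theorem}[{Hoshi, Kitayama and Yamasaki \cite[Theorems 1.6, 1.7]{HKY},
Yamasaki \cite{Ya}}]\label{thHKY}
Let $\ch k\neq2$, and let $G\leq GL_3(\bZ)$ act monomially on $k(x,y,z)$.\\
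{\rm (1)} If $G$ is not conjugate to $G_{7,1,1}$ or to a member of
$\mathcal N$, then the fixed field is $k$-rational.\\
{\rm (2)} For $G\in\mathcal N$ there are explicit necessary and sufficient
conditions for rationality. When they fail, the fixed field is not retract
$k$-rational.\\
{\rm (3)} For $G=G_{7,1,1}\simeq A_4$, the variables can be rescaled so that
$G$ is generated by
\begin{equation}\label{eqA4}
\begin{aligned}
\tau&:(x,y,z)\mapsto(a/x,\ \ep a/y,\ \ep z),\\
\lambda&:(x,y,z)\mapsto(\ep a/x,\ \ep y,\ a/z),\\
\sigma&:(x,y,z)\mapsto(y,z,x),
\end{aligned}
\end{equation}
with $a\in k^\times$ and $\ep=\pm1$. The fixed field is $k$-rational if
$\ep=1$ or if $[k(\sqrt a,\sqrt{-1}):k]\leq2$.
\end{theorem}

\begin{theorem}[{Kunyavskii \cite{Ku}, Hoshi and Kitayama
\cite[Theorems 1.15, 1.16]{HK1}}]\label{thHK}
Let $\ch k\neq2$, and let $G\leq GL_3(\bZ)$ act purely quasi-monomially on
$K(x,y,z)$.\\
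{\rm (1)} If $H=\{1\}$, then the fixed field is $k$-rational except for $15$
classes, for which it is not retract $k$-rational.\\
{\rm (2)} If $H\neq\{1\}$ and $G$ is outside the $7$th crystal system, then
the fixed field is $k$-rational unless an explicit Hilbert symbol is
non-zero, in which case it is not $k$-unirational.\\
{\rm (3)} If $H\neq\{1\}$ and $G$ is in the $7$th crystal system, then the
fixed field is $k$-rational except possibly in the six cases
$G=G_{7,j,3}$ $(j=2,3,5)$, $H\simeq C_2\times C_2$ or $A_4$.
\end{theorem}

Over $\mathbb C$, the action \eqref{eqA4} was handled by Prokhorov \cite{Pr}.
Over a general field, \cite{HKY} leaves open the case $\ep=-1$,
$[k(\sqrt a,\sqrt{-1}):k]=4$. In exactly that case the fixed field of the
subgroup $\langle\tau,\lambda\rangle$ is not rational \cite{Ya}, so one cannot
proceed by first finding a transcendental basis for it. For the six cases of
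Theorem \ref{thHK} (3), partial results with $H\simeq A_4$ are given in
\cite[Proposition 1.17]{HK1}.

Our main theorem places no condition on $K$ or on the coefficients.

\begin{theorem}\label{thmain}
Let $\ch k\neq2,3$, and let $G\leq GL_3(\bZ)$ act quasi-monomially on
$K(x,y,z)$. Assume that $H$ is not a $2$-group. Then $K(x,y,z)^G$ is the
function field of a $k$-variety $X$ of one of the following kinds:\\
{\rm (a)} a smooth quadric threefold;\\
{\rm (b)} a Severi--Brauer threefold;\\
{\rm (c)} the product of a smooth conic and a form of $\bP^1\times\bP^1$.

Consequently, the following statements are equivalent:\\
{\rm (i)} $K(x,y,z)^G$ is $k$-rational;\\
{\rm (ii)} $K(x,y,z)^G$ is $k$-unirational;\\
{\rm (iii)} $X$ has a $k$-rational point.\\
They hold whenever $k$ is finite.
\end{theorem}

The next two theorems decide the cases left open above. They are valid in
characteristic $3$ as well.

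\begin{theorem}\label{thmon}
Let $\ch k\neq2$, and let $A_4$ act on $k(x,y,z)$ by \eqref{eqA4} with
$\ep=-1$. Then $k(x,y,z)^{A_4}=k(w_1,w_2,w_3,w_4)$, where
\[
a(w_2^2-w_4^2)=1+w_1^2+w_3^2.
\]
In particular, $k(x,y,z)^{A_4}=k(w_1,w_3,w_2-w_4)$ is $k$-rational for every
$a\in k^\times$.
\end{theorem}

\begin{theorem}\label{thpure}
Let $\ch k\neq2$, and let a group $G$ of the $7$th crystal system act purely
quasi-monomially on $K(x,y,z)$ with $H\neq\{1\}$. Then $K(x,y,z)^G$ is
$k$-rational.
\end{theorem}

\begin{remark}
(1) The assumption on $H$ in Theorem \ref{thmain} cannot be dropped. The
non-rational tori of Theorem \ref{thHK} (1) are unirational. So is Saltman's
non-rational field \cite{Sa}, for which $H=\langle-I\rangle$. We do not
classify the actions with arbitrary coefficients for which $H$ is a $2$-group,
so that part of the three-dimensional problem is not solved here.\\
(2) The functions in Section \ref{seZ} were found by imitating the double
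projection from a conic, which takes a Fano threefold of genus $12$ to a
quadric. Section \ref{ss53} was suggested by the rationality criterion for
forms of the blow-up of a quadric along a rational quartic curve. For both
constructions over non-closed fields, see Kuznetsov and Prokhorov
\cite{KP1,KP2}. Our proofs are direct and do not use those results.
\end{remark}

Combining Theorems \ref{thmon} and \ref{thpure} with Theorems \ref{thHKY} and
\ref{thHK}, we obtain two complete classifications.

\begin{corollary}\label{cor1}
Let $\ch k\neq2$. The rationality of the fixed field is determined for every
three-dimensional action that is monomial or purely quasi-monomial. For $k$
infinite, such a field is $k$-rational if and only if it is retract
$k$-rational. In the monomial case it is $k$-rational whenever
$G\leq GL_3(\bZ)$ is not conjugate to a member of $\mathcal N$.
\end{corollary}

There are also consequences in dimensions four and five.

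\begin{corollary}\label{cor2}
Let $\ch k\neq2$.\\
{\rm (1)} Let $G\leq GL_4(k)$ be a finite group of monomial matrices whose
image in $S_4$ contains a $3$-cycle. Then $k(x_1,x_2,x_3,x_4)^G$ is
$k$-rational.\\
{\rm (2)} Let $M=M_1\oplus M_2$ be a faithful $G$-lattice, with summands of
ranks $3$ and $2$. Then the purely monomial fixed field $k(M)^G$ is
$k$-rational, except for the one $D_4$-lattice of \cite[Theorem 6.2]{HKK},
for which it is not retract $k$-rational.
\end{corollary}

Section \ref{sePre} collects reductions, transcendental bases and two lemmas on
quotients. In Section \ref{seZ} we map a certain threefold of degree six
birationally to a quadric. Theorems \ref{thmon} and \ref{thpure} and Corollary
\ref{cor2} are proved in Section \ref{seOpen}, and Theorem \ref{thmain} in
Section \ref{seMain}.

\section{Preliminaries}\label{sePre}

From now on $\ch k\neq2$. We write $\zeta$ for a square root of $-1$ and, when
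$\ch k\neq3$, $\omega$ for a primitive cube root of unity. The normal Klein
four-group of $S_4$ is denoted by $V$.

\subsection{Reductions}\label{ssRed}

We use two operations that leave the fixed field unchanged.

{\it Removing the kernel.} Let $N=\ker\varphi$. By
\cite[Proposition 1.12]{HKK}, the fixed field of $N$ is a rational function
field over $K^N$ on which $G/N\simeq\varphi(G)$ acts quasi-monomially. The new
variables are scalar multiples of monomials that span a sublattice of finite
index. The new group $H$ contains the image of the old one. If
$N\cap H=\{1\}$, then the lattice does not change, by Hilbert's Theorem 90.

{\it Enlarging $K$.} Let $K'/k$ be a finite Galois extension containing $K$.
The pairs in $G\times\mathrm{Gal}(K'/k)$ that agree on $K$ form a group which
acts quasi-monomially on $K'(x_1,\ldots,x_n)$. The groups $H$ and
$\varphi(G)$ stay the same. Thus we may adjoin square roots to $K$, and also
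cube roots if $\ch k\neq3$.

\begin{lemma}[{Ahmad, Hajja and Kang \cite[Theorem 3.1]{AHK}}]\label{lAHK}
Let a finite group $G$ act on a rational function field $L(z)$. Assume that
$g(L)=L$ and $g(z)\in L^\times z+L$ for all $g\in G$. Then
$L(z)^G=L^G(\Theta)$ for some $\Theta$ transcendental over $L^G$.
\end{lemma}

We call an extension of $k$ {\it standard} if it is the function field of a
variety of kind (a), (b) or (c) in Theorem \ref{thmain}. If $G$ acts on $K(t)$,
preserving $K$ and with $K^G=k$, then $K(t)^G$ is the function field of a
conic. Hence every field of the form $K(t)^G(\Theta_1,\Theta_2)$ is standard.

\subsection{Some explicit transcendental bases}

The first lemma is a form of Masuda's formula \cite{Ma}.

\begin{lemma}\label{l3}
Let $Q_1,Q_2,Q_3$ be algebraically independent over $K$. There are
$\mu,h\in K(Q_1,Q_2,Q_3)$, homogeneous of degree one and defined over the
prime field, such that $\mu$ is symmetric, $h$ is alternating, and
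\[
\prod_{j=1}^3\bigl(T-(Q_j-\mu)\bigr)=T^3-9h^2T+\nu(T^2-h^2),
\qquad \nu=3\mu-\sum_j Q_j.
\]
The fixed field of the cyclic permutation of the $Q_j$ is $K(\mu,h,\nu)$.
\end{lemma}

\begin{proof}
Let $\gamma$ be the M\"obius transformation with
$Q_1\mapsto Q_2\mapsto Q_3\mapsto Q_1$. It has order $3$. It does not fix
$\infty$, since otherwise $(Q_3-Q_2)/(Q_2-Q_1)$ would be a cube root of unity.
Define $\mu$ and $h$ by $\gamma^{\pm1}(\infty)=\mu\mp h$. A cyclic permutation
of the $Q_j$ preserves $\gamma$ and a transposition inverts it, which gives the
symmetry properties.

In the coordinate centered at $\mu$ we have
$\gamma^{\pm1}(T)=\mp h-4h^2/(T\mp h)$. Therefore
\[
T+\gamma(T)+\gamma^{-1}(T)=\frac{T^3-9h^2T}{T^2-h^2}.
\]
This function takes the value $-\nu$ at each $Q_j-\mu$, which proves the
identity. Finally, $Q_1$ has degree at most $3$ over $K(\mu,h,\nu)$, and it
determines $Q_2$ and $Q_3$ through $\gamma$.
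\end{proof}

For four elements $t_1,\ldots,t_4$ of a field, let $e_1,\ldots,e_4$ be their
elementary symmetric functions, and put
\begin{equation}\label{equ}
u_1=\frac{t_1t_2-t_3t_4}{t_1+t_2-t_3-t_4},\quad a_1=\frac1{u_1},\quad
b_1=\frac{t_1t_2(t_3+t_4)-t_3t_4(t_1+t_2)}{t_1t_2-t_3t_4}.
\end{equation}
These depend only on the partition $12|34$. Define $u_l,a_l,b_l$ for $l=2,3$
from the other two partitions, and let $s_1,s_2,s_3$ be the elementary
symmetric functions of the $u_l$. The following identities are from
\cite[Section 3.2]{HKY}:
\begin{equation}\label{eqHKY}
e_2=s_1e_1-2s_2,\qquad e_3=s_2e_1-8s_3,\qquad e_4=s_2^2-4s_1s_3+s_3e_1.
\end{equation}

\begin{lemma}\label{l4}
Let $L=K(t_1,\ldots,t_4)$, where the $t_j$ are distinct and are permuted by an
action of $V$ on $L$ over $K$. Assume that the $u_l$ are defined and non-zero.
Then $L^V=K(e_1,u_1,u_2,u_3)$, and
\begin{equation}\label{eqab}
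a_lb_m+a_mb_l=2\qquad(l\neq m).
\end{equation}
\end{lemma}

\begin{proof}
We have $a_1t_1t_2-(t_1+t_2)+b_1=0$, and the same holds for the pair
$t_3,t_4$. Also $a_1t_1-1=(t_1-t_3)(t_1-t_4)/(t_1t_2-t_3t_4)\neq0$. So the
three M\"obius transformations $T\mapsto(T-b_l)/(a_lT-1)$ permute the $t_j$ as
the three involutions of $V$. The product of two of them is again an
involution, so its matrix has trace zero. This is \eqref{eqab}.

Put $L_0=K(e_1,u_1,u_2,u_3)\subset L^V$. It contains the $b_l$ by \eqref{eqab}
and the $e_j$ by \eqref{eqHKY}. Hence $L=L_0(t_1)$ has degree at most $4$ over
$L_0$.
\end{proof}

\subsection{Quotients of quadrics and of $\bP^3$}

\begin{lemma}\label{lQ}
Let $\zeta\in K$, and let $L=K(v_1,\ldots,v_4)$ be the function field of an
affine quadric $q(v)=1$, where $q$ is a non-degenerate quadratic form. Let a
finite group $G$ act on $L$, preserving $K$ and with $K^G=k$. Assume that, up
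to factors that are powers of $\zeta$, every element of $G$ fixes $v_1$ and
$v_2$ and either fixes or interchanges $v_3$ and $v_4$. Then $L^G$ is
standard.
\end{lemma}

\begin{proof}
We may assume that $G$ acts faithfully. If $H=\{1\}$, then $\sum Kv_j$ has a
$G$-invariant basis. In that basis $q$ has coefficients in $k$, because
$q(v)=1$ is the only quadratic relation up to a scalar. This is kind (a).

Suppose that $H\neq\{1\}$. The group $G$ permutes the elements $\zeta^m$ and
$\zeta^mv_j$ through a $2$-group, in which $H$ embeds as a normal subgroup.
So $H$ contains an involution $g_0$ that commutes with $G$. Let $U_+\ni1$ and
$U_-$ be its eigenspaces in $K\oplus\bigoplus Kv_j$. They are $G$-stable.
Since $q$ is $g_0$-invariant, the relation takes the form $q_+=q_-$, with
non-degenerate quadratic forms $q_\pm$ in bases of $U_\pm$.

Let $L_0$ be generated by the ratios of elements of $U_+$ and the ratios of
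elements of $U_-$. For $0\neq v\in U_-$ we have $L=L_0(v)$ and $v^2\in L_0$.
Hence $L^{\langle g_0\rangle}=L_0$. This field is generated by
$(\dim U_+-1)+(\dim U_--1)=3$ ratios, which are therefore algebraically
independent.

The plane $Kv_3+Kv_4$ either lies in one eigenspace or is the sum of two
$G$-stable eigenlines. So $U_+$ and $U_-$ are direct sums of $G$-stable lines
and, between them, at most one $G$-stable plane. If the plane occurs, put
$t=v_3/v_4$; otherwise let $t$ be one of the three ratios. Using bases adapted
to this decomposition, we get $L_0=K(t,t',t'')$, where $G$ preserves $K(t)$
and multiplies $t'$ and $t''$ by elements of $K(t)^\times$. By Lemma
\ref{lAHK}, $L^G=K(t)^G(\Theta_1,\Theta_2)$.
\end{proof}

\begin{lemma}\label{lP}
Let $G$ act quasi-monomially on $L=K(X_j/X_l:1\leq j,l\leq4)$ so that
$g(X_j/X_l)\in K^\times X_{\pi(j)}/X_{\pi(l)}$ with $\pi=\pi_g\in V$. If
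$g\mapsto\pi_g$ is injective on $H$, then $L^G$ is standard.
\end{lemma}

\begin{proof}
If $H=\{1\}$, then $L^G$ is the function field of a form of $\bP^3$.

If $|H|=4$, then removing the kernel gives a monomial action of $V$ on the
same lattice. This Klein four-group lies in $SL_3(\bZ)$ and is not
diagonalizable over $\bZ$, so it is not in $\mathcal N$. By Theorem
\ref{thHKY} (1), $L^G$ is $k$-rational.

Let $|H|=2$. After enlarging $K$, renumbering and rescaling, $H$ is induced by
$X_1\leftrightarrow X_2$, $X_3\leftrightarrow X_4$. Put $X_1^\pm=X_1\pm X_2$
and $X_3^\pm=X_3\pm X_4$. Then $L^H=K(f_1,f_2,f_3)$, where
\[
f_1=\frac{X_1^+}{X_3^+},\qquad f_2=\frac{X_1^-}{X_3^-},\qquad
f_3=\frac{X_1^+X_3^+}{X_1^-X_3^-}.
\]
Each $g\in G$ permutes the two eigenspaces $KX_1^\pm+KX_3^\pm$, and also the
two planes $KX_1+KX_2$ and $KX_3+KX_4$. So, up to scalars and inversion, $g$
permutes $f_1,f_2$ and fixes $f_3$. As $G/H$ acts faithfully on $K$, the field
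$L^G$ is of kind (c).
\end{proof}

\section{A threefold of degree six}\label{seZ}

Let $Z\subset\bP^5_K$, with coordinates $t_1,\ldots,t_4,r,h$, be defined by
\begin{equation}\label{eqZ}
\Phi_2:=e_2+r^2-re_1+9h^2=0,\qquad \Phi_3:=e_3+h^2(8r+e_1)=0,
\end{equation}
where $e_j=e_j(t_1,\ldots,t_4)$. Comparing coefficients, we see that
\eqref{eqZ} holds if and only if
\begin{equation}\label{eqZ2}
\prod_{j=1}^4(T-t_j)-(T-r)\psi(T)\quad\text{is constant in $T$}
\end{equation}
for a polynomial $\psi(T)=T^3-9h^2T+\nu(T^2-h^2)$. In that case $\nu=r-e_1$.

Let $D\simeq D_4$ be the subgroup of $S_4$ generated by $\alpha=(12)(34)$,
$\beta=(13)(24)$ and $\kappa=(34)$. It acts on $Z$ by permuting the $t_j$,
fixing $r$, and multiplying $h$ by the sign of the permutation. Put
\begin{gather*}
\ell_j=r-t_j,\qquad s=r-t_1-t_2,\qquad s'=r-t_3-t_4,\qquad \delta=s-s',\\
\xi=s+h,\qquad \eta=s-h,\qquad \xi'=s'+h,\qquad \eta'=s'-h,\\
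A_1=\frac{\xi(t_3+h)-4h^2}{\ell_1},\qquad
B_1=\frac{\eta(t_4-h)-4h^2}{\ell_1}.
\end{gather*}
Let $A_j$ and $B_j$ be the images of $A_1$ and $B_1$ under the element of $V$
that sends $1$ to $j$. Then $\kappa$ interchanges $A_1,A_2,A_3,A_4$ with
$B_1,B_2,B_4,B_3$, in this order. Define
\[
y_1=A_1+A_3,\quad y_2=A_2+A_4,\quad y_3=B_1+B_4,\quad y_4=B_2+B_3,
\]
and $Y_j=y_j/\delta$. The group $D$ sends $(Y_1,Y_2,Y_3,Y_4)$ to
\begin{equation}\label{eqD}
\begin{gathered}
\alpha:\ (Y_2,Y_1,Y_4,Y_3),\qquad \beta:\ (-Y_1,-Y_2,-Y_4,-Y_3),\\
\kappa:\ (Y_3,Y_4,Y_1,Y_2).
\end{gathered}
\end{equation}
The point
\begin{equation}\label{eqpt}
(t_1,t_2,t_3,t_4,r,h)=(1,-4,2,-1,0,-1)
\end{equation}
lies on $Z$. There $(\ell_j)=(-1,4,-2,1)$, $\delta=4$ and $(y_j)=(4,4,0,4)$.

\begin{proposition}\label{pZ}
The scheme $Z$ is a geometrically integral threefold. Its function field is
$K(Y_1,Y_2,Y_3,Y_4)$, and $Y_1Y_2+Y_3Y_4=1$.
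\end{proposition}

\begin{proof}
{\it Step 1. Integrality.} We may assume that $K$ is algebraically closed. For
$h=0$ the form $\Phi_2=(r-e_1/2)^2+(e_1^2-2\sum t_j^2)/4$ has rank $5$. So the
coordinate ring of the quadric $\Phi_2=0$ is factorial
\cite[Exercise II.6.5]{Har}. If $\Phi_3$ is not a prime element of this ring,
then $\Phi_3=\Lambda\Psi+\Lambda'\Phi_2$ with linear forms $\Lambda,\Lambda'$.

Set $h=0$ in this identity, so that its left side becomes the irreducible
polynomial $e_3$. If $\Lambda$ involves $r$, then eliminating $r$ by
$\Lambda=0$ gives a factorization of $e_3$. If it does not, then we compare
degrees in $r$ modulo $\Lambda$ and find that $\Lambda$ divides $e_3$. Both
are impossible.

By \eqref{eqpt}, the $\ell_j$ and $\delta$ are non-zero on $Z$. We now compute
in the function field of the cone over $Z$.

{\it Step 2. Two relations.} Put $\theta=t_3+t_4$. We have
$\Phi_2=t_1t_2+t_3t_4+ss'+9h^2$ and $t_1t_2=\ell_1\ell_2-rs$. Hence
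\eqref{eqZ} becomes
\begin{equation}\label{eqR}
t_3t_4=s\theta-9h^2-\ell_1\ell_2,\qquad
\delta\ell_1\ell_2=\xi\eta\theta-8h^2s.
\end{equation}
The second equation says that $\eta A_1+\xi B_1=\delta\ell_2$. Together with
its conjugates under $V$, this reads
\begin{equation}\label{eqL}
\begin{aligned}
\eta A_j+\xi B_j&=\delta(t_j+s)&&(j=1,2),\\
\eta'A_j+\xi'B_j&=-\delta(t_j+s')&&(j=3,4).
\end{aligned}
\end{equation}
Again by \eqref{eqR},
\begin{align*}
\ell_1\ell_2A_1A_2
&=\xi^2(\xi\theta-8h^2-\ell_1\ell_2)-4h^2\xi(\theta+2h)+16h^4\\
&=(\xi+2h)(\xi\eta\theta-8h^2s)-\xi^2\ell_1\ell_2.
\end{align*}
Since $\delta=\xi-\xi'$, it follows that
\begin{equation}\label{eqA12}
A_1A_2=2h\delta-\xi\xi'.
\end{equation}

{\it Step 3. A third relation.} Put $N=(t_2-h)(t_3+h)+4h^2$ and
$N'=(t_3-h)(t_2+h)+4h^2$. Then $A_1=t_3+h-N/\ell_1$ and
$A_4=t_2+h-N'/\ell_4$. Expanding both sides shows that
\[
(t_2-t_3)NN'=(t_3^2-h^2)\psi(t_2)-(t_2^2-h^2)\psi(t_3).
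\]
The constant in \eqref{eqZ2} is $\ell_1\ell_2\ell_3\ell_4$, so
$\psi(t_2)=\ell_1\ell_3\ell_4$ and $\psi(t_3)=\ell_1\ell_2\ell_4$. Also
$t_2-t_3\neq0$, since $Z$ does not lie in a hyperplane. Therefore
\begin{align*}
(A_1-t_3-h)(A_4-t_2-h)&=t_2^2+t_2t_3+t_3^2-h^2-r(t_2+t_3)\\
&=t_2t_3-st_2-s't_3+ss'+8h^2,
\end{align*}
where the last equality uses $\Phi_2=0$. As $t_2+h=\ell_1-\eta$ and
$t_3+h=\ell_4-\eta'$, we have
\begin{align*}
(t_2+h)A_1&=\xi(t_3+h)-4h^2-\eta A_1,\\
(t_3+h)A_4&=\xi'(t_2+h)-4h^2-\eta'A_4.
\end{align*}
Substituting these, we obtain
\begin{equation}\label{eqA14}
A_1A_4+\eta A_1+\eta'A_4=\delta(t_3-t_2)+\xi\xi'.
\end{equation}

{\it Step 4. The quadric.} Put
\begin{align*}
\Sigma&=\eta(A_1+A_2)+\eta'(A_3+A_4),\\
\Sigma'&=\xi(B_1+B_2)+\xi'(B_3+B_4).
\end{align*}
These are $V$-invariant and are interchanged by $\kappa$. The sum of the four
equations \eqref{eqL} is $\Sigma+\Sigma'=\delta^2$. Add \eqref{eqA12} and
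\eqref{eqA14}, and eliminate $t_2$ and $t_3$ by \eqref{eqL}. The result is
\begin{equation}\label{eqS}
y_2A_1=2h\delta+\Sigma'-\xi B_2-\xi'B_3.
\end{equation}
Adding \eqref{eqS} to its conjugate under $\beta$ gives $y_1y_2=\Sigma'$.
Applying $\kappa$ gives $y_3y_4=\Sigma$. Hence $y_1y_2+y_3y_4=\delta^2$.

{\it Step 5. The inverse map.} Equation \eqref{eqS}, its conjugates under
$\langle\alpha,\kappa\rangle$, and the two formulas for $\Sigma,\Sigma'$ can be
written as
\begin{align*}
y_2A_1+\delta B_2+y_4\xi'-\delta(\xi'-\eta')&=y_1y_2,\\
y_1A_2+\delta B_1+y_3\xi'-\delta(\xi'-\eta')&=y_1y_2,\\
y_4B_1+\delta A_2+y_2\eta'+\delta(\xi'-\eta')&=y_3y_4,\\
y_3B_2+\delta A_1+y_1\eta'+\delta(\xi'-\eta')&=y_3y_4,\\
\delta(A_1+A_2)+(y_1+y_2)\eta'&=y_3y_4,\\
\delta(B_1+B_2)+(y_3+y_4)\xi'&=y_1y_2.
\end{align*}
This is a linear system for $A_1,A_2,B_1,B_2,\xi',\eta'$ over
$E=K(\delta,y_1,\ldots,y_4)$. At the point \eqref{eqpt}, the left sides are
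$4$ times
\begin{gather*}
A_1+B_2+\eta',\qquad A_2+B_1-\xi'+\eta',\qquad A_2+B_1+\xi',\\
A_1+\xi',\qquad A_1+A_2+2\eta',\qquad B_1+B_2+\xi'.
\end{gather*}
If the first five of these vanish, then
$(A_1,A_2,B_1,B_2,\eta')=(-1,-3,2,-1,2)\xi'$, and the sixth equals $2\xi'$.
So the determinant of the system is non-zero at \eqref{eqpt}, and hence is
non-zero on $Z$.

Thus $E$ contains the six unknowns. It then contains $h$, $s'$, $s$ and all
the $A_j,B_j$. By \eqref{eqL} it contains the $t_j$, and so also $r$. Taking
the elements of degree zero gives $K(Z)=K(Y_1,\ldots,Y_4)$.
\end{proof}

\section{Proofs of Theorems \ref{thmon} and \ref{thpure}}\label{seOpen}

\subsection{The case of $G_{7,1,1}$ with $\ep=-1$}

We also write $(x_1,x_2,x_3)$ for $(x,y,z)$.

\begin{proposition}\label{pA4}
Let $\zeta\in K$, and let $A\simeq A_4$ act on $K(x,y,z)$ over $K$ by
\eqref{eqA4} with $a=1$ and $\ep=-1$.\\
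{\rm (1)} We have $K(x,y,z)^A=K(Y_1,\ldots,Y_4)$ with $Y_1Y_2+Y_3Y_4=1$.\\
{\rm (2)} Let $g$ be an automorphism of $K(x,y,z)$ with $g(K)=K$ and
$g(x_j)=c\,x_{\pi(j)}^e$, where $\pi\in S_3$, $e=\pm1$ and $c^2=\sgn\pi$.
Then $g$ acts on the $Y_j$ as an element of $D$ does in \eqref{eqD}.\\
{\rm (3)} The $K$-automorphism $x_j\mapsto-x_j$ acts as $\alpha$. An
automorphism of $K$, extended so as to fix the $x_j$, acts trivially if it
fixes $\zeta$ and as $\beta$ otherwise.
\end{proposition}

\begin{proof}
Put $x^\pm=x\pm1/x$, and define $y^\pm,z^\pm$ in the same way. The elements
\begin{gather*}
q_1=y^+z^-,\qquad q_2=z^+x^-,\qquad q_3=x^+y^-,\\
p_1=4\zeta,\qquad p_2=\frac{x^+y^+z^+}{2},\qquad p_3=\frac{x^-y^-z^-}{2\zeta}
\end{gather*}
are fixed by $\tau$ and $\lambda$. The element $\sigma$ fixes the $p_j$ and
permutes the $q_j$ cyclically. From $(x^+)^2=(x^-)^2+4$ and its conjugates we
get
\begin{equation}\label{eqPTE}
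p_1^2+p_2^2+p_3^2=q_1^2+q_2^2+q_3^2,\qquad p_1p_2p_3=q_1q_2q_3,
\end{equation}
and $(x^-)^2(q_1^2+16)=4q_2^2-4p_3^2$.

Let $F=K(p_2,p_3,q_1,q_2,q_3)$. The last identity and its conjugates show that
$F$ contains $(x^-)^2$ and $(y^-)^2$. The field $F(x^-,y^-)$ contains
$z^-,x^+,y^+,z^+$, and so equals $K(x,y,z)$. Hence
$F=K(x,y,z)^{\langle\tau,\lambda\rangle}$. By \eqref{eqPTE}, $F$ is algebraic
over $K(q_1,q_2,q_3)$, so the $q_j$ are algebraically independent.

Define
\begin{align*}
P_1&=p_1+p_2+p_3,&P_2&=p_1-p_2-p_3,\\
P_3&=-p_1+p_2-p_3,&P_4&=-p_1-p_2+p_3,
\end{align*}
and define $Q_0,Q_1,Q_2,Q_3$ from the $q_j$ by the same four formulas. Then
\[
\prod_j(T-P_j)=T^4-2(p_1^2+p_2^2+p_3^2)T^2-8p_1p_2p_3T+P_1P_2P_3P_4.
\]
So \eqref{eqPTE} says that $\prod(T-P_j)-\prod(T-Q_j)$ is constant in $T$.
This is the classical Prouhet--Tarry--Escott condition of degree three.

Now $\sigma$ fixes $Q_0$ and the $P_j$, and permutes $Q_1,Q_2,Q_3$ cyclically.
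Take $\mu,h,\nu$ from Lemma \ref{l3}, and put $t_j=P_j-\mu$ and $r=Q_0-\mu$.
Then \eqref{eqZ2} holds. The field $K(t_1,\ldots,t_4,r,h)$ contains
$\mu=-e_1/4$ and $\nu=r-e_1$, and hence $p_2$ and $p_3$. By Lemma \ref{l3} it
equals $F^{\langle\sigma\rangle}=K(x,y,z)^A$. It has transcendence degree $3$,
and $\delta=-4p_1\in K^\times$. Therefore $(t_1:\dots:t_4:r:h)$ is the generic
point of $Z$, and (1) follows from Proposition \ref{pZ}.

The automorphisms in (2) are generated by $\sigma$, the automorphisms of $K$,
and the $K$-automorphisms
\[
\iota:x_j\mapsto1/x_j,\qquad \kappa_0:(x,y,z)\mapsto(\zeta y,\zeta x,\zeta z).
\]
The images of $(p_1,p_2,p_3;q_1,q_2,q_3)$ are as follows:
\[
\begin{array}{c|c|c}
\text{generator}&\text{image}&\text{permutation of the }P_j\\ \hline
\zeta\mapsto-\zeta&(-p_1,p_2,-p_3;\,q_1,q_2,q_3)&(13)(24)\\
\iota&-(-p_1,-p_2,p_3;\,q_1,q_2,q_3)&(14)(23)\\
\kappa_0&-(-p_1,-p_3,p_2;\,q_2,q_1,q_3)&(1324)
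\end{array}
\]
The permutations are taken after removing the overall sign. In the last row
$Q_1$ and $Q_2$ are interchanged, so $h$ changes sign as well. Thus each
generator acts on the point $(t_1:\dots:t_4:r:h)$ through $D$. This proves
(2), and also (3), since $\kappa_0^2$ is $x_j\mapsto-x_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmon}]
Put $K=k(\sqrt a,\zeta)$, and apply Proposition \ref{pA4} to the variables
$x/\sqrt a$, $y/\sqrt a$, $z/\sqrt a$. Let $\mathrm{Gal}(K/k)$ act on
$K(x,y,z)$ fixing $x,y,z$. By Proposition \ref{pA4} (3), an element sending
$\sqrt a$ to $(-1)^m\sqrt a$ and $\zeta$ to $(-1)^n\zeta$ acts on the $Y_j$ as
$\alpha^m\beta^n$. By \eqref{eqD}, it fixes
\[
w_1=\frac{Y_1+Y_2}{2\zeta},\quad w_2=\frac{Y_1-Y_2}{2\zeta\sqrt a},\quad
w_3=\frac{Y_3+Y_4}{2\zeta},\quad w_4=\frac{Y_3-Y_4}{2\sqrt a}.
\]
Since $K(x,y,z)^{A_4}=K(w_1,\ldots,w_4)$, we get
$k(x,y,z)^{A_4}=k(w_1,\ldots,w_4)$. The relation $Y_1Y_2+Y_3Y_4=1$ becomes
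\[
a(w_2-w_4)(w_2+w_4)=1+w_1^2+w_3^2,
\]
which expresses $w_2+w_4$ in terms of $w_1$, $w_3$ and $w_2-w_4$.
\end{proof}

\subsection{The purely quasi-monomial case of $G_{7,j,3}$}

The groups $G_{7,j,3}$ are subgroups of $S_4\times\langle-I\rangle$. Here $S_4$
permutes four variables $x_1,\ldots,x_4$ with $x_1x_2x_3x_4=1$, and $-I$
inverts them \cite[Sections 2 and 3.2]{HKY}.

\begin{proof}[Proof of Theorem \ref{thpure}]
By Theorem \ref{thHK} (3), we may assume that $G=G_{7,j,3}$ and that $H=V$ or
$A_4$. We apply the Cayley transformation to all four variables before taking
invariants. Put $t_j=(x_j-1)/(x_j+1)$. Then $S_4$ permutes the $t_j$, and $-I$
changes their signs. The relation $x_1x_2x_3x_4=1$ becomes $e_1+e_3=0$.

The numerators and denominators of the $u_l$ in \eqref{equ} are non-zero,
because $e_1+e_3$ is an irreducible cubic. By \eqref{eqHKY},
$e_1(1+s_2)=8s_3\neq0$. So Lemma \ref{l4} gives
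\[
K(x_1,x_2,x_3)^V=K(u_1,u_2,u_3).
\]
The group $S_4/V$ permutes the $u_l$, and $-I$ changes their signs. Thus $G/V$
acts linearly on these generators.

If $H=A_4$, apply Lemma \ref{l3} to $u_1,u_2,u_3$. This gives generators
$\mu,h,\nu$ of the fixed field of $H$, on which $G/H$ acts by signs. In both
cases, $G/H=\mathrm{Gal}(K/k)$ preserves the $K$-span of three generators of
$K(x_1,x_2,x_3)^H$. That space has an invariant basis, which is a
transcendental basis generating the fixed field over $k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
(1) By Lemma \ref{lAHK}, the field is rational over the fixed field of $G$ in
$k(x_1/x_4,x_2/x_4,x_3/x_4)$. The action on this field is monomial, and
$|\varphi(G)|$ is divisible by $3$. Remove the kernel and apply Corollary
\ref{cor1}.

(2) Let $N_l$ be the kernel of $G$ on $M_l$. By \cite[Theorem 6.2]{HKK} and
\cite[Theorem 1.18]{HK1}, the assertion is known except in three situations.
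In each of them $G/N_1=G_{7,j,3}$ and $N_1N_2/N_1\simeq A_4$. Put
$K=k(M_2)^{N_1}$ and $k_0=k(M_2)^G$. Then $G/N_1$ acts purely quasi-monomially
on $K(M_1)$ over $k_0$, with $H=N_1N_2/N_1$. By Theorem \ref{thpure},
$k(M)^G$ is $k_0$-rational. Finally, $k_0$ is $k$-rational by \cite{Ha}.
\end{proof}

\section{Proof of Theorem \ref{thmain}}\label{seMain}

It suffices to show that the fixed field is standard. Indeed, a variety of
kind (a), (b) or (c) is rational if it has a rational point. It has one if it
is unirational, by the Lang--Nishimura lemma, and it has one if $k$ is finite.

The order of $G$ divides $48$, so $H$ contains an element of order $3$. By the
list in \cite{BBNWZ} (see \cite[Section 2]{HKY}), there are two possibilities.
In the $5$th and $6$th crystal systems, $G$ has a normal subgroup of order
$3$, which then lies in $H$. In the $7$th system, $G=G_{7,j,l}$, and the
elements of order $3$ generate the normal subgroup $A=G_{7,1,l}\simeq A_4$,
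which then lies in $H$.

We enlarge $K$ whenever necessary; in particular $\zeta,\omega\in K$. This
keeps $\varphi$ injective on $H$, so the subgroups just mentioned remain
normal in $G$.

\subsection{The case of the $5$th and $6$th crystal systems}\label{ss51}

Let $\langle\rho\rangle\leq H$ be normal of order $3$, and write $L$ for the
field on which $G$ acts. There are two lattices for $\langle\rho\rangle$.
After rescaling, we are in one of the following situations:
\begin{itemize}
\item[(I)] $L=K(x_1,x_2,x_3)$;
\item[(II)] $L=K(x_1,x_2,x_3,z)$ with $x_1x_2x_3=1$ and $\rho(z)=\omega z$;
\item[(III)] $L=K(x_1,x_2,x_3,z)$ with $x_1x_2x_3=1$ and $\rho(z)=z$.
\end{itemize}
In each of them $\rho(x_j)=x_{j+1}$, with indices modulo $3$. Since $g\in G$
normalizes $\langle\rho\rangle$, we have
\[
g(x_j)=c\,x_{\pi(j)}^e\qquad(c\in K^\times,\ e=\pm1,\ \pi\in S_3),
\]
with $c$ independent of $j$. In (II) and (III), also $c^3=1$ and
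$g(z)\in K^\times z^{\pm1}$.

Let $z_+,z_-$ be the fixed points of the M\"obius transformation
$x_j\mapsto x_{j+1}$, labeled so that $\theta_j=(x_j-z_+)/(x_j-z_-)$ satisfies
$\theta_{j+1}=\omega\theta_j$. They lie in $L^{\langle\rho\rangle}$. They
differ from $\infty$ and $0$, because the sums $\sum\omega^{\pm j}x_j$ and
$\sum\omega^{\pm j}/x_j$ are non-zero. With $\theta=\theta_1$, we have
$\rho(\theta)=\omega\theta$ and
\[
K(x_1,x_2,x_3)=K(z_+,z_-,\theta),\qquad
x_1x_2x_3=\frac{z_+^3-\theta^3z_-^3}{1-\theta^3}.
\]
In (II) and (III) it follows that $\theta^3=(z_+^3-1)/(z_-^3-1)$.

Define $d=\pm1$ by $g(\omega)=\omega^{d\sgn\pi}$. Since $z_\pm$ are
characterized by the property above, we obtain
\begin{equation}\label{eqz}
g(z_\pm)=c\,z_{\pm d}^{\,e},\qquad
g(\theta)\in K^\times\bigl(\theta\,(z_-/z_+)^{(1-e)/2}\bigr)^d.
\end{equation}
Here $z_{\pm1}$ means $z_\pm$.

\medskip\noindent
\textbf{Case 1:} situations (I) and (II).
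Put $\vartheta=\theta^3z_-/z_+$ in (I), and $\vartheta=\theta/z$ in (II). Then
$L^{\langle\rho\rangle}=K(z_+,z_-,\vartheta)$. In (II), the $\rho$-invariance
of $g(\vartheta)$ forces $g(z)\in K^\times z^d$. In both situations the second
formula of \eqref{eqz} therefore holds with $\vartheta$ in place of $\theta$.
Put
\[
(X_1:X_2:X_3:X_4)=(z_+:\vartheta z_-:1:\vartheta).
\]
Up to scalars, $g$ permutes these coordinates by $(12)(34)$ if $(d,e)=(-1,1)$,
by $(13)(24)$ if $(d,e)=(1,-1)$, and by $(14)(23)$ if $(d,e)=(-1,-1)$. It
fixes them if $(d,e)=(1,1)$, and an element of $H$ with $(d,e)=(1,1)$ lies in
$\langle\rho\rangle$. So Lemma \ref{lP} applies to $G/\langle\rho\rangle$, and
$L^G$ is standard.

\medskip\noindent
\textbf{Case 2:} situation (III).
Here $L^{\langle\rho\rangle}=K(z_+,z_-,z)$. Let $G$ act on an auxiliary field
$K(t)$ by $g(t)=c\,t^e$. This action preserves the set
$\{1,\omega,\omega^2\}\subset\bP^1(K)$. We claim that it fixes some point
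$t_0\in\bP^1(K)$.

If $H$ acts trivially on $K(t)$, then $K(t)^G$ is the function field of a conic
with a divisor of degree $3$. This conic has a $k$-point, which gives $t_0$.
Otherwise, as $H/\langle\rho\rangle$ is a $2$-group, $H$ acts through a single
involution $t\mapsto c/t$. It fixes exactly one cube root of unity, and we take
that one as $t_0$.

Put $t'=1/(t-t_0)$ and $z_\pm'=1/(z_\pm-t_0)$, or $t'=t$ and $z'_\pm=z_\pm$ if
$t_0=\infty$. Then $g(t')=m_gt'+n_g$ with $m_g,n_g\in K$. By \eqref{eqz},
$g(z'_\pm)=m_gz'_{\pm d}+n_g$. So each of $z'_++z'_-$ and $z'_+-z'_-$ is
transformed affinely over $K$. By Lemma \ref{lAHK},
$L^G=K(z)^G(\Theta_1,\Theta_2)$ is standard.

\subsection{The case of $G_{7,j,1}$ and $G_{7,j,2}$}\label{ss52}

The group $G_{7,j,1}$ consists of signed permutation matrices. The group
$G_{7,j,2}$ is the restriction of a group of such matrices to the lattice of
monomials of even degree in $x_1,x_2,x_3$. We first pass from the second
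situation to the first.

After enlarging $K$, each element of $G$ extends in two ways to a
quasi-monomial automorphism of $K(x_1,x_2,x_3)$. The extensions form a group
with the same fixed field. It is a central extension of $G$ by the element
$\sigma_0:x_j\mapsto-x_j$. A lift of an involution of $A$ inverts two of the
variables up to scalars, so its square fixes them and cannot be $\sigma_0$.
Hence the preimage of the Klein four-group of $A$ is elementary abelian, and
the preimage of $A$ is $\langle\sigma_0\rangle\times A_4$. The second factor is
generated by the elements of order $3$ in this preimage, so it is normal.

It therefore suffices to treat a finite group $G$ acting on $K(x_1,x_2,x_3)$
such that $\varphi(G)$ consists of signed permutation matrices, and such that
$G$ has a normal subgroup $A\leq H$ which $\varphi$ maps isomorphically onto
$G_{7,1,1}$. We no longer assume that $\varphi$ is injective on $H$. After
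rescaling, $A$ is given by \eqref{eqA4}; after adjoining $\sqrt a$, we may take
$a=1$.

Modulo $\langle\tau,\lambda\rangle$, any $g\in G$ has $\varphi(g)$ equal to a
permutation matrix or its negative. Such a $g$ normalizes
$\langle\sigma\rangle$, so $g(x_j)=c\,x_{\pi(j)}^e$ with $c$ independent of
$j$. The involutions of $A$ act on the three variables by $T\mapsto1/T$,
$T\mapsto\ep/T$ and $T\mapsto\ep T$, in this cyclic order. The substitution
$T\mapsto cT^e$ multiplies the constants in the first two by $c^{\pm2}$, and an
odd permutation reverses the cyclic order. Since $g$ normalizes $A$, we
conclude that
\[
c^2=1\quad(\pi\text{ even}),\qquad c^2=\ep\quad(\pi\text{ odd}).
\]

\medskip\noindent
\textbf{Case 1:} $\ep=-1$.
By Proposition \ref{pA4}, $G$ acts on $K(x_1,x_2,x_3)^A=K(Y_1,\ldots,Y_4)$ as in
\eqref{eqD}. Put
\begin{align*}
v_1&=Y_1+Y_2+Y_3+Y_4,&v_2&=Y_1+Y_2-Y_3-Y_4,\\
v_3&=Y_1-Y_2,&v_4&=Y_3-Y_4.
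\end{align*}
These satisfy the hypotheses of Lemma \ref{lQ}, so the fixed field is standard.

\medskip\noindent
\textbf{Case 2:} $\ep=1$.
Put $f_j=(x_j-1)/(x_j+1)$. The group $\langle\tau,\lambda\rangle$ changes the
signs of pairs of the $f_j$. Its fixed field is generated by the three elements
$\tilde x_j=f_1f_2f_3/f_j^2$. The substitutions $x_j\mapsto-x_j$ and
$x_j\mapsto1/x_j$ send $f_j$ to $1/f_j$ and to $-f_j$, respectively. Hence
$g(\tilde x_j)=\pm\tilde x_{\pi(j)}^{\pm1}$, with signs independent of $j$.
After removing the kernel, we have a subgroup of $GL_3(\bZ)$ in which the image
of $\langle\sigma\rangle$ is normal of order $3$ and acts trivially on the
coefficient field. By Section \ref{ss51}, the fixed field is standard.

\subsection{The case of $G_{7,j,3}$}\label{ss53}

Let $L=K(x_1,\ldots,x_4)$, where $x_1x_2x_3x_4\in K^\times$ and $A=A_4$
permutes the $x_j$ up to scalars. Replace $x_1,x_2,x_3$ by the conjugates of
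$x_4$ under $V$. A generator of the stabilizer of $Kx_4$ in $A$ multiplies
$x_4$ by a cube root of unity $\chi$. It then multiplies the constant
$x_1x_2x_3x_4$ by $\chi^4$, so $\chi=1$. Thus $A$ permutes the $x_j$, and we
may scale them so that their product is $1$. Since $V$ is normal in $G$,
\[
g(x_j)=c\,x_{\pi(j)}^e\qquad(c^4=1,\ e=\pm1,\ \pi\in S_4)
\]
for every $g\in G$, with $c$ independent of $j$.

Apply Lemma \ref{l4} with $t_j=x_j$. As $e_4=1$, the last identity of
\eqref{eqHKY} gives $e_1\in K(u_1,u_2,u_3)$. Hence $L^V=K(a_1,a_2,a_3)$.
Inverting the $x_j$ interchanges $a_l$ and $b_l$. So, up to a permutation of
the indices $l$, the element $g$ sends $(a_l,b_l)$ to $(c^{-1}a_l,cb_l)$ if
$e=1$, and to $(c^{-1}b_l,ca_l)$ if $e=-1$.

Put $a_0=\sum a_l$ and $a_\pm=\sum\omega^{\pm l}a_l$, and define $b_0,b_\pm$ in
the same way. These six elements are non-zero. The relations \eqref{eqab}
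become
\begin{equation}\label{eqF}
2a_0b_0-a_+b_--a_-b_+=18,\qquad a_0b_\pm+a_\pm b_0=2a_\mp b_\mp.
\end{equation}
Define $f_\pm=a_\pm/a_0$ and $r_\pm=a_0b_\pm/(a_\pm b_0)$. The last two
relations of \eqref{eqF} read $f_\pm(1+r_\pm)=2r_\mp f_\mp^2$. Therefore
\[
f_+f_-=\frac{(1+r_+)(1+r_-)}{4r_+r_-},\qquad
f_+^3=f_+f_-\,\frac{1+r_-}{2r_+}.
\]
So $L^V=K(a_0,f_+,f_-)$ has degree at most $3$ over $K(a_0,r_+,r_-)$. The
latter field is fixed by $A$, and hence equals $L^A$.

Put $d_\pm=(r_\pm+1)/(r_\pm-1)$. The first relation of \eqref{eqF} is
$a_0b_0\bigl(2-f_+f_-(r_++r_-)\bigr)=18$, that is,
\[
a_0b_0\,(1-d_+^2+d_+d_--d_-^2)=9(1-d_+^2)(1-d_-^2).
\]
Define
\begin{align*}
v_1&=d_++d_-,&v_3&=3(1+d_+)(1+d_-)/a_0,\\
v_2&=d_+-d_-,&v_4&=3(1-d_+)(1-d_-)/b_0.
\end{align*}
Then $L^A=K(v_1,\ldots,v_4)$, and
\[
\tfrac14v_1^2+\tfrac34v_2^2+v_3v_4=1.
\]
This quadratic form is non-degenerate, since $\ch k\neq2,3$. An element $g$
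sends $\{r_+,r_-\}$ to $\{r_+^e,r_-^e\}$, and so sends $\{d_+,d_-\}$ to
$\{ed_+,ed_-\}$. Thus it multiplies $v_1$ and $v_2$ by signs. It sends
$(v_3,v_4)$ to $(cv_3,c^{-1}v_4)$ if $e=1$, and to $(cv_4,c^{-1}v_3)$ if
$e=-1$. By Lemma \ref{lQ}, $L^G$ is standard. This completes the proof of
Theorem \ref{thmain}.\qed

\end{document}
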